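\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\sub}{\mathrm{sub}}

\begin{document}

\title{Binary Codes for Mixtures of Deletions and Substitutions:\\ A Constant-Factor Gain over the Gilbert--Varshamov Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A binary code of length $n$ that corrects $t$ insertions or deletions together with $s$ substitutions needs about $(t+s)\log n$ redundant bits, and the Gilbert--Varshamov argument shows that about $2(t+s)\log n$ suffice. The best known general bound saves a single $\log n$, however large $t$ and $s$ are. We lower the factor $2$ itself for every ratio $s/t$ except one. If $|t-2s|\ge\delta(t+s)$, then $(2-\delta^4/1024)(t+s)\log n+O(\log\log n)$ redundant bits suffice. This includes equal numbers of deletions and substitutions. The saving is at least $\frac{(t-2s)^2}{4t}\log n$ when $s<t/2$, and at least $\frac{(s-t)^2}{4s}\log n$ when $s>t$. The same codes correct arbitrary edits, provided that the error budget keeps substitutions on a prescribed side of one third. Each codeword is placed near a random center, from which it differs by isolated edits. Codewords with the same center are separated by a syndrome built on power sums, and codewords with different centers by a two-sided expurgation. The codes are not explicit, and the ratio $t=2s$ remains open.
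\end{abstract}

\section{Introduction}

\IEEEPARstart{D}{NA} storage produces insertions, deletions, and substitutions at the same time, and none of the three is negligible. In the measurements of Organick et al. \cite{Organick}, substitutions are roughly twice as frequent as insertions and deletions combined. One therefore wants codes for a mixture of errors. We call an insertion or a deletion an \emph{indel}, and we ask how much redundancy is needed to correct $t$ indels together with $s$ substitutions, where $t$ and $s$ are fixed and the length $n$ grows.

Packing shows that the coefficient of $\log n$ is at least $t+s$, and the greedy Gilbert--Varshamov (GV) argument shows that it is at most $2(t+s)$; see \cite{Levenshtein,Smagloy,Song}. The lower value is attained for a single edit \cite{Levenshtein}, and for substitutions alone by BCH codes \cite{BCH}. The central question for multiple edits is where the truth lies between these two values.

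Most work has aimed at reaching the upper value by explicit constructions. Guruswami and H{\aa}stad \cite{GH} did so for two deletions. Smagloy et al. \cite{Smagloy} began the study of one deletion with one substitution, and Song et al. \cite{Song} obtained the coefficient $4t+3s$ in general. Sun and Ge \cite{SunGe} reached the GV coefficient $4$ for one deletion with one substitution. They also showed that correcting two edits is equivalent to correcting each of the three mixtures of deletions and substitutions separately, and deduced the coefficient $6$ for two edits; see also \cite{PiZhang}. Very recently, three groups gave polynomial-time codes with the GV coefficient $2T$ for any fixed number $T$ of edits \cite{Bui,GSY,XieChen}.

Much less is known below the GV bound. Alon et al. \cite{Alon} saved $\log\log n$ bits for deletions. En Gad \cite{EnGad} gave the first improvement of the leading coefficient, from $2T$ to $2T-1$ for $T\ge2$ edits. This is the closest earlier result. It gives $2(t+s)-1$ in our setting, so the ratio between the upper and lower bounds still tends to $2$ as the number of errors grows. Over large fixed alphabets the picture is similar even for substitutions alone: Yekhanin \cite{Yekhanin} obtains $2s-2$ for $s\ge2$.

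Our main result is a saving that grows linearly with the number of errors.

\begin{theorem}\label{thm:main}
Fix integers $t,s\ge0$ with $t\ne2s$, and put
\[
\gamma(t,s)\triangleq
\begin{cases}
\dfrac{(t-2s)^2}{4t}, & s<t/2,\\[2mm]
\dfrac{(2s-t)^4}{256\,s\,(2s+t)^2}, & t/2<s\le t,\\[3mm]
\max\left\{\dfrac{(2s-t)^4}{256\,s\,(2s+t)^2},\ \dfrac{(s-t)^2}{4s}\right\}, & s>t.
\end{cases}
\]
For all large $n$ there is a binary code of length $n$ that corrects any $t$ indels together with any $s$ substitutions, and whose redundancy is at most
\[
\bigl(2(t+s)-\gamma(t,s)\bigr)\log n+O(\log\log n).
\]
If $s<t/2$, the code even corrects any $t+s$ edits of which at most $s$ are substitutions. If $s>t/2$, it even corrects any $t+s$ edits of which at most $t$ are indels.
\end{theorem}

In particular, $\gamma(t,s)\ge\delta^4(t+s)/1024$ whenever $|t-2s|\ge\delta(t+s)$. The theorem improves on \cite{EnGad} as soon as $\gamma>1$, for instance at $(t,s)=(5,0)$, $(8,1)$, and $(1,6)$. Along every ray $t\neq 2s$ it does so by an unbounded amount. The constant is small in the middle range, where $\gamma(t,t)=t/2304$, and we have not optimized it. We do not determine the optimal coefficient, we give no efficient encoder, and we obtain no gain for $t=2s$ or for unrestricted edits.

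The proof runs as follows. We choose a sparse random family of \emph{centers}. Each codeword differs from its center by polynomially many well-separated edits, which we call \emph{particles}.

Two codewords with the same center are described by their sets of particles. If every edit between them creates or removes just one particle, then a power-sum syndrome separates them at half the GV cost. Substitutions spoil this. For example, one substitution moves a deletion into the next run, and so changes two particles. However, such an edit must occur where a particle already is, and those places are rare.

Now take two confusable codewords $\bx,\by$ with different centers. If few of the edits between them fall near particles of $\by$, then $\bx$ is itself unusually close to the center of $\by$. This event can be excluded without enumerating the positions of the remaining edits. The same holds with $\bx$ and $\by$ exchanged. In the pairs that are left, many edits fall near particles of $\bx$ and many fall near particles of $\by$, so there are few such pairs.

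Making particles rare has a price. With indel particles at density $n^{-\alpha}$ and substitution particles at density $n^{-\beta}$, the benefit minus the price is $(2s-t)(\alpha-\beta)$ to first order. Unequal densities therefore give a gain unless $t=2s$.

Several ingredients are classical. Power sums as syndromes for sets go back to Bose and Chowla \cite{BoseChowla} and to Graham and Sloane \cite{GS}. Choosing centers with shared randomness is a form of correlated sampling \cite{Holenstein,LiElGamal}, and discarding points near a competing center comes from padded graph decompositions \cite{LinialSaks,MPX}. Repeat-free sequences \cite{Elishco} are used to localize edits, as in \cite{EnGad}.

Section \ref{sec:pre} fixes notation and collects the tools. Section \ref{sec:condition} proves a general sufficient condition for a gain. Sections \ref{sec:few} and \ref{sec:many} apply it to mixtures with few and with many substitutions, which proves Theorem \ref{thm:main}. Section \ref{sec:conclusion} lists open problems.

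\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

Throughout, $\Sigma=\{0,1\}$, logarithms have base $2$, and sequences are written in bold. A \emph{window} of a sequence is a block of consecutive letters. The redundancy of $\mathcal C\subseteq\Sigma^n$ is $n-\log|\mathcal C|$.

All parameters other than $n$ are fixed, and $n$ is large. We write $X\lesssim Y$ if $X\le(\log n)^{C}Y$ for a constant $C$ that depends only on the fixed parameters of Theorem \ref{thm:criterion}. We use the conventions $n^{-\infty}=0$ and $0\cdot\infty=0$.

\subsection{Error Models and Codes}

An \emph{alignment} from $\bu$ to $\bv$ is a sequence of columns $\binom ab$, with $a,b\in\Sigma\cup\{-\}$ not both equal to $-$, whose top letters spell $\bu$ and whose bottom letters spell $\bv$. A column with $a=b$ is a \emph{match}. Any other column is an \emph{edit column}. Its \emph{kind} is $\ind$ if it contains $-$, and $\sub$ otherwise.

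The \emph{position} of a column in $\bu$ is the number of letters of $\bu$ in earlier columns; positions in $\bv$ are defined likewise. An alignment from $\bu$ is determined by the list of its edit columns with their positions in $\bu$. To \emph{undo} an edit column $\binom ab$ means to replace it by $\binom aa$, or to drop it if $a=-$. An alignment has \emph{profile} $(i,j)$ if it has $i$ columns of kind $\ind$ and $j$ of kind $\sub$.

\begin{definition}
Let $\cP$ be a finite set of profiles. Two distinct sequences of $\Sigma^n$ are \emph{$\cP$-confusable} if some alignment between them has its profile in $\cP$. A \emph{$\cP$-code} contains no $\cP$-confusable pair.
\end{definition}

Suppose that $\bx$ and $\by$ can be turned into the same sequence using, in total, $i$ indels and $j$ substitutions. Align the letters of $\bx$ and $\by$ that end up as the same letter of that sequence. This gives an alignment with at most $i$ columns of kind $\ind$ and at most $j$ of kind $\sub$. Hence we have the following.

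\begin{observation}\label{obs:profiles}
Define the sets of pairs of non-negative integers
\[
\cP_{\sub}\triangleq\{(i,j): i+j\le2(t+s),\ j\le2s\},\qquad
\cP_{\ind}\triangleq\{(i,j): i+j\le2(t+s),\ i\le2t\}.
\]
A $\cP_{\sub}$-code corrects any $t+s$ edits of which at most $s$ are substitutions. A $\cP_{\ind}$-code corrects any $t+s$ edits of which at most $t$ are indels. Both correct $t$ indels together with $s$ substitutions.
\end{observation}

\subsection{Useful Tools}

Fix an integer $N\ge1$, which will bound the number of edit columns between confusable sequences, and set
\[
k\triangleq2\lceil\log n\rceil,\qquad \ell\triangleq3k+2,\qquad L\triangleq2(N+3)(\ell+1).
\]

\subsubsection{Repeat-Free Sequences}
A sequence is \emph{$k$-repeat-free} if its windows of length $k$ are pairwise distinct. Let $\cX$ be the set of such sequences in $\Sigma^n$. In a uniformly random sequence, two given windows of length $k$ agree with probability $2^{-k}$, whether or not they overlap. A union bound gives $|\cX|\ge2^{n-1}$.

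\subsubsection{Power Sums}
The next fact follows from Newton's identities.

\begin{lemma}\label{lem:newton}
Let $p>m$ be a prime. A multiset of $m$ elements of $\mathbb F_p$ is determined by its first $m$ power sums.
\end{lemma}

\subsubsection{Sparse Random Alignments}
An alignment is \emph{sparse} if any two of its edit columns are separated by at least $L$ matches. Fix $\alpha,\beta\in(0,\frac12]\cup\{\infty\}$, not both infinite, and put
\[
h(\ind)\triangleq\alpha,\qquad h(\sub)\triangleq\beta,\qquad h(0)\triangleq0,\qquad \eta\triangleq\min\{\alpha,\beta\}\le\tfrac12 .
\]
The symbol $0$ will stand for the absence of an edit column.

An alignment $e$ with profile $(i,j)$ has \emph{weight} $w(e)\triangleq n^{-i\alpha-j\beta}$. The total weight of the sparse alignments from a sequence $\bu$ depends only on $m=|\bu|$; call it $Z_m$. Then $\pi_{\bu}(e)\triangleq w(e)/Z_m$ is a probability distribution on the sparse alignments from $\bu$.

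\begin{lemma}\label{lem:sparse}
\begin{enumerate}
\item[(a)] $Z_m\le Z_{m+1}\le5Z_m$.
\item[(b)] Let $\kappa_1,\dots,\kappa_b\in\{\ind,\sub\}$, and let $I_1,\dots,I_b$ be sets of at most $K$ positions each. Under $\pi_{\bu}$, the probability that there are $b$ distinct edit columns, the $i$-th having kind $\kappa_i$ and position in $I_i$, is at most $\prod_{i}3Kn^{-h(\kappa_i)}$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) Appending a match gives the first inequality. For the second, remove the column that holds the last top letter, together with all later columns. By sparsity, what is removed is a match, a deletion, a substitution, or a match followed by one of two insertions. So this map is at most five-to-one, and it does not decrease weights.

(b) We may assume that every $h(\kappa_i)$ is finite. There are at most $3K$ choices for the position and content of the $i$-th column. Fix all these choices. Undoing the $b$ columns is then injective, preserves sparsity, and multiplies the weight by $\prod_i n^{h(\kappa_i)}$. Hence each fixed choice has probability at most $\prod_i n^{-h(\kappa_i)}$.
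\end{IEEEproof}

For $\bx\in\cX$, let $\mu_{\bx}(\bc)$ be the $\pi_{\bx}$-probability that the alignment ends in $\bc$. Only sequences $\bc$ of length at most $2n$ can occur, and we call all such sequences \emph{centers}. Note that $\sum_{\bc}\mu_{\bx}(\bc)=1$.

\subsection{Relevant Results}

We state the benchmark for comparison; it is not used in the proofs.

\begin{lemma}[Theorem 1.1 of \cite{EnGad}, binary case]
For every fixed $T\ge2$ there are binary codes correcting $T$ edits with redundancy at most $(2T-1)\log n+O(\log\log n)$.
\end{lemma}

\section{A Sufficient Condition for a Gain over the GV Bound}\label{sec:condition}

The following theorem reduces the existence of good $\cP$-codes to a few numerical inequalities.

\begin{theorem}\label{thm:criterion}
Let $\cP$ be a finite set of profiles, and let $\alpha,\beta,\eta$ be as above. Suppose that $\theta\in[0,1]$ and $A,B\ge\frac12$ satisfy
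\begin{align}
B&\ge\tfrac{\theta}{2}+(1-\theta)\bigl(1-\tfrac\beta2\bigr) &&\text{if }\beta<\infty,\label{eq:c1}\\
B&\ge\theta+(1-\theta)(1-\alpha) &&\text{if }\alpha<\infty,\label{eq:c2}\\
A&\ge\tfrac{\theta}{2}+(1-\theta)\bigl(1-\tfrac\alpha2\bigr) &&\text{if }\alpha<\infty,\label{eq:c3}\\
A&\ge\theta+(1-\theta)\bigl(1-\tfrac{\alpha+\beta}2\bigr) &&\text{if }\alpha,\beta<\infty.\label{eq:c4}
\end{align}
Suppose that the integer $N\geq 1$ and the reals $\rho,M\ge 0$ satisfy, for all $(i,j)\in\cP$,
\begin{equation}\label{eq:budgets}
i+j\le N,\qquad iA+jB\le\rho,\qquad i\min\{\alpha,1\}+j\min\{\beta,1\}\le M.
\end{equation}
If $G\triangleq N-\rho-M\ge0$, then there is a $\cP$-code of length $n$ with redundancy at most $(N-2\eta G)\log n+O(\log\log n)$.
\end{theorem}

In the construction, the syndrome will cost $\rho\log n$ bits and the thinning of the centers will cost $P\log n$ bits, where
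\begin{equation}\label{eq:P}
P\triangleq M+(1-2\eta)G,\qquad\text{so that}\qquad \rho+P=N-2\eta G .
\end{equation}

For the rest of this section, confusable means $\cP$-confusable. For each confusable pair $\bx,\by\in\cX$ fix an alignment $g_{\bx\by}$ from $\bx$ to $\by$ with profile in $\cP$. Choose these so that $g_{\by\bx}$ is $g_{\bx\by}$ with its rows exchanged. Let $g_{\bx\bx}$ consist of matches only.

We use one counting fact repeatedly. Consider alignments from a given sequence of length $n$ with at most $N$ edit columns, which fall into $m$ blocks spanning $O(L)$ positions each. There are $\lesssim n^m$ of them, since only the first column of each block has more than $O(L)$ possible positions.

\subsection{Claims}

\subsubsection{Sequences with a Common Center}

Let $e$ be a sparse alignment from $\bx\in\cX$ to $\bc$. The \emph{particle} of an edit column of $e$ is the sequence spelled by the bottom row after that column alone is undone. It is at edit distance one from $\bc$. Let $E(e)$ be the set of particles of $e$.

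\begin{claim}\label{cla:center}
If there is a sparse alignment from some $\bx\in\cX$ to $\bc$, then $\bc$ is $\ell$-repeat-free.
\end{claim}

\begin{IEEEproof}
This is the argument used in \cite{EnGad} for a single edit. Take two equal windows of $\bc$ of length $\ell$. Each spans at most one edit column, since $\ell\le L$. Discard the offsets at which either window has an edit column, and cut wherever an edit column lies between two offsets. At least $3k$ offsets remain, in at most three intervals. So there are $k$ consecutive offsets at which both windows are matched to windows of $\bx$. These two windows of $\bx$ are equal, hence they coincide. A letter of $\bx$ is matched to at most one letter of $\bc$, so the two windows of $\bc$ coincide too.
\end{IEEEproof}

\begin{definition}\label{def:pattern}
Let $g$ be an alignment from $\bx$ to $\by$. A \emph{pattern} $\tau$ on $g$ is a partition of its edit columns into blocks, each spanning fewer than $L$ positions of $\bx$, together with a pair $(\kappa,\kappa')\in\{0,\ind,\sub\}^2$ for every block. For a block consisting of a single column we require the following, up to order:
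\begin{itemize}
\item if the column has kind $\sub$, the pair is $(0,\sub)$ or $(\ind,\ind)$;
\item if the column has kind $\ind$, the pair is $(0,\ind)$ or $(\sub,\ind)$.
\end{itemize}
An alignment $e$ from $\bx$ \emph{fits} $\tau$ if it has distinct edit columns, one for each block with $\kappa\ne0$, of kind $\kappa$ and within distance $L$ of the first column of that block. Here distances are measured by positions in $\bx$. Fitting for alignments from $\by$ is defined in the same way, using $\kappa'$ and positions in $\by$.
\end{definition}

\begin{claim}\label{cla:structure}
Let $\bx,\by\in\cX$, and let $g$ be an alignment from $\bx$ to $\by$ with at most $N$ edit columns. Let $e$ and $f$ be sparse alignments from $\bx$ and $\by$, respectively, to the same center $\bc$. Then there is a pattern $\tau$ on $g$ with the following properties.
\begin{enumerate}
\item[(a)] Both $e$ and $f$ fit $\tau$.
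\item[(b)] $|E(e)\setminus E(f)|$ is the number of blocks with $\kappa\ne0$, and $|E(f)\setminus E(e)|$ is the number of blocks with $\kappa'\ne0$.
\item[(c)] If $\bx\ne\by$, then $E(e)\ne E(f)$.
\end{enumerate}
\end{claim}

\begin{IEEEproof}
A \emph{thread} is a quadruple of letters $(c_j,x_i,y_{i'},c_{j'})$ in which consecutive entries share a match of $e$, $g$, and $f$, respectively. A \emph{band} is a maximal run of threads in which all four indices increase by one at each step. A band is \emph{long} if it has at least $\ell$ threads. In a long band we have $j=j'$ by Claim \ref{cla:center}.

Remove the long bands. This cuts the three alignments into \emph{pieces}, which contain all edit columns. A piece consists of a window $X$ of $\bx$, a window $Y$ of $\by$, and a window $C$ of $\bc$, any of which may be empty. The window $C$ is the same for $e$ and for $f$, because $j=j'$ on the neighboring long bands.

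\emph{Pieces are short.} Suppose that $X$ contained $L/2=(N+3)(\ell+1)$ consecutive letters. These span at most one edit column of $e$ and at most $N$ of $g$. They correspond to at most $L/2+N<L$ letters of $\by$, which span at most one edit column of $f$. Each of these at most $N+2$ columns either excludes one letter from the threads or separates two neighboring letters. Some $\ell$ consecutive letters of $X$ would thus lie in one band, which is impossible. Hence $|X|<L/2$ and $|Y|<L$. In particular, a piece contains at most one edit column of $e$ and at most one of $f$.

\emph{Pieces carry distinct particles.} For a given piece, let $\bu$ and $\bv$ be obtained from $\bc$ by replacing $C$ with $X$ and with $Y$, respectively. If $e$ has an edit column in the piece, then $\bu$ is its particle, and otherwise $\bu=\bc$. The same holds for $f$ and $\bv$. Moreover, $\bu=\bv$ if and only if $X=Y$.

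Particles from two different pieces are different. Indeed, equal particles would change the length of $\bc$ by the same amount. If this amount is $0$, they are substitutions at different places, so they are not equal. If it is $\pm1$, a long band between the two pieces would equal its own shift by one, and so it would be constant. But $\bx$ has no constant window of length $\ell>k$.

\emph{The pattern.} Call a piece \emph{active} if $X\ne Y$. Every active piece contains an edit column of $g$, and if $\bx\ne\by$ then some piece is active. Let the blocks be the non-empty sets of edit columns of $g$ in the individual pieces. For an active piece, let $\kappa$ and $\kappa'$ be the kinds of the edit columns of $e$ and $f$ in it, with $0$ if there is none. For any other block, let the pair be $(0,0)$. The last two paragraphs give (a), (b), and (c).

It remains to check the blocks with a single column. Such a block comes from an active piece, so its pair is not $(0,0)$. If the column has kind $\ind$, then $|X|-|Y|=\pm1$, so exactly one of $\kappa,\kappa'$ is $\ind$. If it has kind $\sub$, then $|X|=|Y|$, so both or neither of $\kappa,\kappa'$ is $\ind$. In this case $(\sub,\sub)$ is impossible. Indeed, two distinct binary sequences at Hamming distance one from $C$ are at Hamming distance two from each other, whereas $X$ and $Y$ are at Hamming distance one.
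\end{IEEEproof}

Take $\by=\bx$ and $g=g_{\bx\bx}$ in Claim \ref{cla:structure}. There are no blocks, so $E(e)$ depends only on $\bx$ and $\bc$. We denote it by $E(\bx,\bc)$ whenever $\mu_{\bx}(\bc)>0$.

Power sums will separate two sets of particles that differ in at most $2\rho$ elements. The next claim shows that larger differences are rare. For confusable $\bx,\by\in\cX$, let $\mathcal H(\bx,\by)$ be the set of centers $\bc$ with $\mu_{\bx}(\bc)\mu_{\by}(\bc)>0$ for which the symmetric difference of $E(\bx,\bc)$ and $E(\by,\bc)$ has more than $2\rho$ elements.

\begin{claim}\label{cla:same}
For every $\bx\in\cX$,
\[
\sum_{\by}\ \sum_{\bc\in\mathcal H(\bx,\by)}\min\{\mu_{\bx}(\bc),\mu_{\by}(\bc)\}\lesssim n^{\rho},
\]
where $\by$ ranges over the sequences of $\cX$ confusable with $\bx$.
\end{claim}

\begin{IEEEproof}
Alignments of weight zero contribute nothing. So we only need patterns in which every $h(\kappa)$ and $h(\kappa')$ is finite. For such a pattern $\tau$ on $g_{\bx\by}$, put
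\[
W(\tau)\triangleq\sum_{\text{blocks}}\frac{\mathbf 1[\kappa\ne0]+\mathbf 1[\kappa'\ne0]}{2},\qquad
D(\tau)\triangleq\sum_{\text{blocks}}\Bigl(1-\frac{h(\kappa)+h(\kappa')}2\Bigr).
\]
Consider the contribution of one block to $\theta W(\tau)+(1-\theta)D(\tau)$. For a single column of kind $\sub$ it is at most $B$, by \eqref{eq:c1} and \eqref{eq:c2}. For a single column of kind $\ind$ it is at most $A$, by \eqref{eq:c3} and \eqref{eq:c4}. For a block with several columns it is at most $1\le2\min\{A,B\}$. Therefore \eqref{eq:budgets} gives $\theta W(\tau)+(1-\theta)D(\tau)\le\rho$, and so
\begin{equation}\label{eq:dichotomy}
W(\tau)>\rho\quad\Longrightarrow\quad D(\tau)\le\rho .
\end{equation}

Let $\mu_{\bx,\tau}(\bc)$ be the $\pi_{\bx}$-probability of ending in $\bc$ and fitting $\tau$, and define $\mu_{\by,\tau}(\bc)$ likewise. Let $\bc\in\mathcal H(\bx,\by)$. By Claim \ref{cla:structure}, any two sparse alignments of positive weight from $\bx$ and $\by$ to $\bc$ fit a common pattern with $W(\tau)>\rho$. Hence
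\[
\min\{\mu_{\bx}(\bc),\mu_{\by}(\bc)\}\le\sqrt{\mu_{\bx}(\bc)\mu_{\by}(\bc)}\le\sum_{\tau:\,W(\tau)>\rho}\sqrt{\mu_{\bx,\tau}(\bc)\,\mu_{\by,\tau}(\bc)} .
\]
Suppose that $\tau$ has $m$ blocks. The Cauchy--Schwarz inequality and Lemma \ref{lem:sparse}(b) give
\[
\sum_{\bc}\sqrt{\mu_{\bx,\tau}(\bc)\,\mu_{\by,\tau}(\bc)}
\le\sqrt{\pi_{\bx}(\text{fits }\tau)\,\pi_{\by}(\text{fits }\tau)}\lesssim n^{D(\tau)-m}\le n^{\rho-m},
\]
where the last step uses \eqref{eq:dichotomy}. For fixed $\bx$ there are $\lesssim n^m$ pairs $(g_{\bx\by},\tau)$ with $m$ blocks. Summing over $m\le N$ proves the claim.
\end{IEEEproof}

\subsubsection{Sequences with Different Centers}

Split the edit columns of $g=g_{\bx\by}$ into \emph{groups}, starting a new group whenever two consecutive edit columns are separated by at least $10L$ matches. A group is \emph{single} if it has one column, and \emph{multiple} otherwise. The groups do not change when the rows are exchanged.

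Let $f$ be a sparse alignment from $\by$. A single group is \emph{crowded} by $f$ if $f$ has an edit column within distance $2L$ of it, measured by positions in $\by$. Different groups are crowded by different columns. The \emph{load} of $f$ on $g$ is the number of multiple groups plus the number of crowded single groups. Write
\[
\mu_{\by}(\bc)=\mu^{\mathrm{lo}}_{\by|\bx}(\bc)+\mu^{\mathrm{hi}}_{\by|\bx}(\bc),
\]
where the first term collects the alignments $f$ whose load on $g_{\bx\by}$ is at most $G$, and the second collects the rest. Note that $\mu^{\mathrm{lo}}_{\bx|\bx}=\mu_{\bx}$. Finally, define
\[
\nu_{\bx}(\bc)\triangleq\max_{\by}\mu^{\mathrm{lo}}_{\by|\bx}(\bc),
\]
where $\by$ ranges over $\bx$ itself and the sequences of $\cX$ confusable with $\bx$.

It matters that $\nu_{\bx}$ is a maximum and not a sum. An uncrowded edit then costs a factor $n^{\alpha}$ or $n^{\beta}$, instead of the factor $n$ needed to enumerate its position.

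\begin{claim}\label{cla:low}
For every $\bx\in\cX$, we have $\sum_{\bc}\nu_{\bx}(\bc)\lesssim n^{P}$.
\end{claim}

\begin{IEEEproof}
Give an edit column of kind $\kappa$ the \emph{cost} $\min\{h(\kappa),1\}$, which is at least $\eta$. By \eqref{eq:budgets}, the total cost of any $g_{\bx\by}$ is at most $M$.

Fix $\by$, let $g=g_{\bx\by}$, and let $f$ be a sparse alignment from $\by$ to $\bc$ whose load on $g$ is at most $G$. Call a column of $g$ \emph{free} if it forms an uncrowded single group and its kind has finite $h$. Undoing the free columns of $g$ gives an alignment from $\bx$ to some sequence $\bx'$. This alignment, with its crowded single groups marked, is the \emph{sketch} $\sigma$ of $(g,f)$. Say that $\sigma$ has $a$ multiple groups, $b$ marked single groups, and $d$ unmarked single groups. The unmarked ones have a kind with $h=\infty$, so
\begin{equation}\label{eq:sketch}
a+b\le G,\qquad \mathrm{cost}(\sigma)\ge(2a+b)\eta+d .
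\end{equation}

The free columns turn $\bx'$ into $\by$. In $\by$, each of them is more than $2L$ away from every edit column of $f$, and at least $10L$ away from the other free columns. So we may insert them into $f$ and obtain a \emph{sparse} alignment $f'$ from $\bx'$ to $\bc$. Its edit columns are those of $f$ together with the free ones. The free columns have total cost at most $M-\mathrm{cost}(\sigma)$, so
\[
w(f)\le n^{M-\mathrm{cost}(\sigma)}\,w(f').
\]
For fixed $g$ and $\sigma$, the map $f\mapsto f'$ is injective.

Passing between positions in $\bx$, $\by$, and $\bx'$ shifts a position by at most $N$ each time. Hence $f'$ has the following property, which refers only to $\sigma$:
\begin{itemize}
\item[($*$)] there are $b$ distinct edit columns, one for each marked group, whose positions in $\bx'$ are within $3L$ of the positions of those groups in $\bx$.
\end{itemize}
Let $F_\sigma(\bc)$ be the sum of $w(f')/Z_n$ over all sparse alignments $f'$ from $\bx'$ to $\bc$ that satisfy ($*$). We have shown that
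\[
\mu^{\mathrm{lo}}_{\by|\bx}(\bc)\le\sum_{\sigma}n^{M-\mathrm{cost}(\sigma)}F_\sigma(\bc).
\]
Here we may let $\sigma$ range over all sketches that arise from $\bx$, for any $\by$ and any $f$ of load at most $G$. The right side then does not depend on $\by$, so it also bounds $\nu_{\bx}(\bc)$.

Since $|\bx'|\le n+N$, Lemma \ref{lem:sparse} gives $\sum_{\bc}F_\sigma(\bc)\lesssim n^{-\eta b}$. There are $\lesssim n^{a+b+d}$ sketches with given $a,b,d$. By \eqref{eq:sketch}, their total contribution is $\lesssim n^{z}$, where
\[
z=M+(a+b+d)-\bigl((2a+b)\eta+d\bigr)-\eta b=M+(a+b)(1-2\eta)\le P .
\]
There are only boundedly many triples $(a,b,d)$, so the claim follows.
\end{IEEEproof}

\begin{claim}\label{cla:high}
Put $q_{\by|\bx}\triangleq\sum_{\bc}\mu^{\mathrm{hi}}_{\by|\bx}(\bc)$. For every $\bx\in\cX$,
\[
\sum_{\by}q_{\by|\bx}\,q_{\bx|\by}\lesssim n^{N-2\eta G},
\]
where $\by$ ranges over the sequences of $\cX$ confusable with $\bx$.
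\end{claim}

\begin{IEEEproof}
Suppose that $g_{\bx\by}$ has $a$ multiple groups. It then has at most $N-a$ groups in all, so there are $\lesssim n^{N-a}$ such $\by$. A load above $G$ requires at least $b\triangleq\max\{G-a,0\}$ crowded groups. By Lemma \ref{lem:sparse}(b), both $q_{\by|\bx}$ and $q_{\bx|\by}$ are $\lesssim n^{-\eta b}$. Since $2\eta\le1$, we have $N-a-2\eta b\le N-2\eta(a+b)\le N-2\eta G$. Summing over $a\le N$ proves the claim.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:criterion}}

\subsubsection{The Random Construction}
Let $\Lambda\triangleq(\log n)^{K}$ for a large constant $K$. None of the constants hidden in $\lesssim$ depends on $K$. Choose a prime $p$ with $20n\le p\le40n$, and set
\[
r\triangleq\lfloor\rho\rfloor,\qquad Q\triangleq\lceil\Lambda n^{\rho-r}\rceil,\qquad
\mathbb G\triangleq\mathbb Z_{N+1}\times\mathbb F_p^{\,r}\times\mathbb Z_Q,\qquad \varepsilon\triangleq n^{-P}/\Lambda .
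\]
Thus $\Lambda n^\rho\le|\mathbb G|=O(\Lambda n^\rho)$.

For a center $\bc$, let $\mathcal N(\bc)$ be the set of sequences at edit distance one from $\bc$. It has at most $8n+2<p$ elements. For every center, choose the following objects uniformly, with all choices independent:
\begin{itemize}
\item an injection $\lambda_{\bc}:\mathcal N(\bc)\to\mathbb F_p$;
\item a function $\xi_{\bc}:\mathcal N(\bc)\to\mathbb Z_Q$;
\item a target $a_{\bc}\in\mathbb G$;
\item a real number $U_{\bc}\in[0,1]$.
\end{itemize}
For $\bx\in\cX$ with $\mu_{\bx}(\bc)>0$, define the syndrome
\[
H_{\bc}(\bx)\triangleq\sum_{\bu\in E(\bx,\bc)}\bigl(1,\ \lambda_{\bc}(\bu),\ \dots,\ \lambda_{\bc}(\bu)^r,\ \xi_{\bc}(\bu)\bigr)\in\mathbb G .
\]
Such a pair $(\bx,\bc)$ is a \emph{candidate} if
\[
U_{\bc}\le\varepsilon\mu_{\bx}(\bc)\qquad\text{and}\qquad H_{\bc}(\bx)=a_{\bc}.
\]
This happens with probability $\varepsilon\mu_{\bx}(\bc)/|\mathbb G|$. The expected number of candidates is therefore
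\[
S\triangleq\varepsilon|\cX|/|\mathbb G| .
\]

\subsubsection{Expurgation}
Call a center $\bc'$ \emph{high for $\by|\bx$} if $\mu^{\mathrm{hi}}_{\by|\bx}(\bc')>\frac12\mu_{\by}(\bc')$. This is a deterministic property. We discard a candidate $(\bx,\bc)$ if any of the following holds.
\begin{enumerate}
\item[(R1)] Some center $\bc'\ne\bc$ has $U_{\bc'}\le2\varepsilon\nu_{\bx}(\bc')$.
\item[(R2)] There is a candidate $(\by,\bc')$, with $\by$ confusable with $\bx$ and $\bc'\ne\bc$, such that $\bc'$ is high for $\by|\bx$ and $\bc$ is high for $\bx|\by$.
\item[(R3)] There is a candidate $(\by,\bc)$ with $\by$ confusable with $\bx$.
\end{enumerate}
Let $\mathcal C$ consist of the first entries of the surviving candidates.

Since $\nu_{\bx}\ge\mu_{\bx}$, rule (R1) ensures that no $\bx$ survives with two different centers. So $|\mathcal C|$ equals the number of survivors.

Suppose that $(\bx,\bc)$ and $(\by,\bc')$ both survive and that $\bx,\by$ are confusable. By (R3), $\bc\ne\bc'$. By (R2) and symmetry, we may assume that $\bc'$ is not high for $\by|\bx$. Then
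\[
U_{\bc'}\le\varepsilon\mu_{\by}(\bc')\le2\varepsilon\mu^{\mathrm{lo}}_{\by|\bx}(\bc')\le2\varepsilon\nu_{\bx}(\bc'),
\]
so (R1) discards $(\bx,\bc)$, a contradiction. Hence $\mathcal C$ is a $\cP$-code.

\subsubsection{The Expected Loss}
We show that each rule discards $\lesssim S/\Lambda$ candidates in expectation.

\emph{Rule (R1).} The variables $U_{\bc'}$ with $\bc'\ne\bc$ are independent of the event that $(\bx,\bc)$ is a candidate. By Claim \ref{cla:low}, the conditional probability of (R1) is at most $2\varepsilon\sum_{\bc'}\nu_{\bx}(\bc')\lesssim1/\Lambda$.

\emph{Rule (R2).} Candidates with different centers are independent. If $\bc'$ is high for $\by|\bx$, then $\mu_{\by}(\bc')\le2\mu^{\mathrm{hi}}_{\by|\bx}(\bc')$, and similarly for $\bc$. By Claim \ref{cla:high} and \eqref{eq:P}, the expected loss is at most
\[
\frac{4\varepsilon^2}{|\mathbb G|^2}\sum_{\bx}\sum_{\by}q_{\by|\bx}\,q_{\bx|\by}
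\lesssim S\cdot\frac{n^{N-2\eta G}}{\Lambda^2\,n^{P+\rho}}=\frac{S}{\Lambda^2}.
\]

\emph{Rule (R3).} Let $\bx,\by$ be confusable with $\mu_{\bx}(\bc)\mu_{\by}(\bc)>0$. Put
\[
V\triangleq E(\bx,\bc)\setminus E(\by,\bc),\qquad V'\triangleq E(\by,\bc)\setminus E(\bx,\bc).
\]
By Claim \ref{cla:structure}, these disjoint sets have at most $N$ elements each, and they are not both empty. We distinguish three cases.
\begin{itemize}
\item If $|V|\ne|V'|$, the two syndromes differ in the first coordinate.
\item If $|V|=|V'|\le r$, they differ in a power sum, by Lemma \ref{lem:newton} and the injectivity of $\lambda_{\bc}$.
\item If $|V|=|V'|\ge r+1>\rho$, then $\bc\in\mathcal H(\bx,\by)$. Reveal $\lambda_{\bc}$ on $V\cup V'$, except on $r$ elements of $V$. The remaining labels are uniform among at least $(p/2)^r$ tuples. By Lemma \ref{lem:newton}, at most $r!$ of these tuples make the power sums agree. Independently, the last coordinates agree with probability $1/Q$. So the syndromes agree with probability at most $r!\,(2/p)^r/Q\lesssim n^{-\rho}/\Lambda$.
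\end{itemize}
The variables $U_{\bc}$ and $a_{\bc}$ are independent of $\lambda_{\bc}$ and $\xi_{\bc}$. By Claim \ref{cla:same}, the expected loss is therefore
\[
\lesssim\frac{\varepsilon}{|\mathbb G|}\cdot\frac{n^{-\rho}}{\Lambda}\sum_{\bx}\sum_{\by}\sum_{\bc\in\mathcal H(\bx,\by)}\min\{\mu_{\bx}(\bc),\mu_{\by}(\bc)\}\lesssim\frac S\Lambda .
\]

For $K$ large enough, the three losses add up to at most $S/2$. Some outcome therefore has
\[
|\mathcal C|\ge\frac S2=\Omega\Bigl(\frac{2^n}{\Lambda^2\,n^{\rho+P}}\Bigr).
\]
By \eqref{eq:P}, its redundancy is at most $(N-2\eta G)\log n+O(\log\log n)$. This completes the proof of Theorem \ref{thm:criterion}.

\section{Codes for Mixtures with Few Substitutions}\label{sec:few}

From now on, $N=2(t+s)$. When substitutions are scarce, we use indel particles only.

\begin{theorem}\label{thm:few}
If $s<t/2$, there is a $\cP_{\sub}$-code with redundancy at most
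\[
\Bigl(2(t+s)-\frac{(t-2s)^2}{4t}\Bigr)\log n+O(\log\log n).
\]
\end{theorem}

\begin{IEEEproof}
Take
\[
\alpha=\frac{t-2s}{4t}\in(0,\tfrac14],\qquad \beta=\infty,\qquad \theta=1,\qquad A=\tfrac12,\qquad B=1 .
\]
Conditions \eqref{eq:c2} and \eqref{eq:c3} hold, and the other two are void. For $(i,j)\in\cP_{\sub}$ we have
\[
\frac i2+j=\frac{i+j}2+\frac j2\le t+2s\triangleq\rho,\qquad
i\alpha+j=\alpha(i+j)+(1-\alpha)j\le2t\alpha+2s\triangleq M .
\]
Thus $G=t-2s-2t\alpha=(t-2s)/2>0$. Since $\eta=\alpha$, the saving in Theorem \ref{thm:criterion} is $2\eta G=(t-2s)^2/(4t)$.
\end{IEEEproof}

\section{Codes for Mixtures with Many Substitutions}\label{sec:many}

For $s>t/2$ we use both kinds of particles, and we make the indel particles the rarer ones. Here the power sums no longer separate all confusable pairs with a common center, and Claim \ref{cla:same} is needed.

\begin{theorem}\label{thm:middle}
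If $s>t/2$, there is a $\cP_{\ind}$-code with redundancy at most
\[
\Bigl(2(t+s)-\frac{(2s-t)^4}{256\,s\,(2s+t)^2}\Bigr)\log n+O(\log\log n).
\]
\end{theorem}

\begin{IEEEproof}
Put
\[
\Gamma\triangleq\frac{(2s-t)^2}{8(2s+t)},\qquad
\alpha=\frac{2s-t}{4(2s+t)},\qquad \beta=\frac{\Gamma}{4s}=\frac{2s-t}{8s}\,\alpha .
\]
Then $0<\beta\le\alpha\le\frac14$, so $\eta=\beta$. Let $\varphi\triangleq1/(1+2\alpha-\beta)\in(0,1)$, and take
\[
\theta=1-\varphi=\varphi(2\alpha-\beta),\qquad A=1-\varphi\,\frac{\alpha+\beta}2,\qquad B=1-\varphi\alpha .
\]
We have $A\ge B\ge\frac12$. Conditions \eqref{eq:c1}, \eqref{eq:c2}, and \eqref{eq:c4} hold with equality. The right side of \eqref{eq:c3} equals $1-\varphi(3\alpha-\beta)/2$, which is at most $A$ because $\beta\le\alpha$.

Since $A\ge B$ and $\alpha\ge\beta$, both linear forms in \eqref{eq:budgets} are maximized over $\cP_{\ind}$ at $(2t,2s)$. So we may take $\rho=2tA+2sB$ and $M=2t\alpha+2s\beta$. Using $\varphi\ge1-2\alpha$, we get
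\begin{align*}
G&=\varphi\bigl((2s+t)\alpha+t\beta\bigr)-2t\alpha-2s\beta\\
&\ge(2s-t)\alpha-2(2s+t)\alpha^2-2s\beta\\
&=\Gamma-\frac\Gamma2=\frac\Gamma2 .
\end{align*}
The saving in Theorem \ref{thm:criterion} is thus $2\beta G\ge\Gamma^2/(4s)$, which is the stated amount.
\end{IEEEproof}

When substitutions clearly outnumber indels, it is better to drop the indel particles altogether.

\begin{theorem}\label{thm:many}
If $s>t$, there is a $\cP_{\ind}$-code with redundancy at most
\[
\Bigl(2(t+s)-\frac{(s-t)^2}{4s}\Bigr)\log n+O(\log\log n).
\]
\end{theorem}

\begin{IEEEproof}
Take $\alpha=\infty$, $\beta=(s-t)/(4s)$, $\theta=1$, and $A=B=\frac12$. Condition \eqref{eq:c1} holds, and the other three are void. For $\cP_{\ind}$ we may take $\rho=t+s$ and $M=2t+2s\beta$. Then $G=(s-t)/2$ and $2\eta G=(s-t)^2/(4s)$.
\end{IEEEproof}

Theorem \ref{thm:main} follows from Observation \ref{obs:profiles} and Theorems \ref{thm:few}, \ref{thm:middle}, and \ref{thm:many}. In terms of the total number of edits, it has the following consequence.

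\begin{corollary}
Let $T\ge1$ and $0<\delta\le\frac13$.
\begin{enumerate}
\item[(a)] Any $T$ edits of which at most $(\frac13-\delta)T$ are substitutions can be corrected with $(2-\frac94\delta^2)\,T\log n+O(\log\log n)$ redundant bits.
\item[(b)] Any $T$ edits of which at most $(\frac23-\delta)T$ are indels can be corrected with $(2-\frac{81}{1024}\delta^4)\,T\log n+O(\log\log n)$ redundant bits.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
For (a), apply Theorem \ref{thm:few} with $s=\lfloor(\frac13-\delta)T\rfloor$ and $t=T-s$, so that $t-2s\ge3\delta T$ and $t\le T$. For (b), apply Theorem \ref{thm:middle} with $t=\lfloor(\frac23-\delta)T\rfloor$ and $s=T-t$, so that $2s-t\ge3\delta T$ and $s(2s+t)^2\le4T^3$.
\end{IEEEproof}

\begin{remark}\label{rmk:tie}
No choice of parameters in Theorem \ref{thm:criterion} gives a gain when $t=2s$ and $(2t,2s)\in\cP$. If $\alpha$ and $\beta$ are finite, then \eqref{eq:c2} and \eqref{eq:c4} give $B\ge1-\alpha$ and $A\ge1-(\alpha+\beta)/2$. Hence
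\[
\rho+M\ge2(t+s)+(t-2s)(\alpha-\beta)=2(t+s).
\]
If $\beta=\infty$, then $\rho+M\ge t+2s(1-\alpha)+2t\alpha+2s\ge t+4s=2(t+s)$. If $\alpha=\infty$, then $\rho+M\ge3t+s\ge2(t+s)$.

The ratio reflects the triangle formed by $\bu\bv$, $\bu0\bv$, and $\bu1\bv$, which has two indel edges and one substitution edge. This is a limit of the criterion, not a lower bound on codes.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have shown that the GV redundancy for $t$ indels and $s$ substitutions is too large by a constant factor along every ray other than $t=2s$. The proof combines random centers, power-sum syndromes on sets of particles, and an expurgation that uses both members of a confusable pair.

Three problems remain. The first is the ratio $t=2s$. A code for $T$ unrestricted edits must handle this mixture, so a constant-factor gain for $T$-edit codes has to overcome the obstacle in Remark \ref{rmk:tie}. The second is efficiency, since our centers are random and exponentially many. The third is the true coefficient. Our bounds are far from $t+s$, and they are certainly not tight in general, as BCH codes show for $t=0$.

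\begin{thebibliography}{99}

\bibitem{Alon}
N.~Alon, G.~Bourla, B.~Graham, X.~He, and N.~Kravitz, ``Logarithmically larger deletion codes of all distances,'' \emph{arXiv:2209.11882}, 2022.

\bibitem{BoseChowla}
R.~C.~Bose and S.~Chowla, ``Theorems in the additive theory of numbers,'' \emph{Comment. Math. Helv.}, vol.~37, pp.~141--147, 1962.

\bibitem{BCH}
R.~C.~Bose and D.~K.~Ray-Chaudhuri, ``On a class of error correcting binary group codes,'' \emph{Inf. Control}, vol.~3, no.~1, pp.~68--79, 1960.

\bibitem{Bui}
Q.~D.~Bui, S.~Wang, M.~Hagiwara, and V.~K.~Vu, ``Seed recycling: Explicit codes for mixed synchronization errors matching the leading term of the Gilbert--Varshamov bound,'' \emph{arXiv:2610.15631}, 2026.

\bibitem{Elishco}
O.~Elishco, R.~Gabrys, E.~Yaakobi, and M.~M\'edard, ``Repeat-free codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~9, 2021.

\bibitem{EnGad}
E.~En~Gad, ``Polynomially larger deletion codes by linear hashing of substring counts,'' \emph{arXiv:2609.19493}, 2026.

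\bibitem{GSY}
R.~Gabrys, S.~Singhvi, and E.~Yaakobi, ``Making every edit count: Efficient binary edit correction at the Gilbert--Varshamov bound,'' \emph{arXiv:2611.04023}, 2026.

\bibitem{GS}
R.~L.~Graham and N.~J.~A.~Sloane, ``Lower bounds for constant weight codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~26, no.~1, pp.~37--43, 1980.

\bibitem{GH}
V.~Guruswami and J.~H{\aa}stad, ``Explicit two-deletion codes with redundancy matching the existential bound,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~10, pp.~6384--6394, 2021.

\bibitem{Holenstein}
T.~Holenstein, ``Parallel repetition: Simplification and the no-signaling case,'' \emph{Theory Comput.}, vol.~5, pp.~141--172, 2009.

\bibitem{Levenshtein}
V.~I.~Levenshtein, ``Binary codes capable of correcting deletions, insertions, and reversals,'' \emph{Soviet Physics Doklady}, vol.~10, no.~8, pp.~707--710, 1966.

\bibitem{LiElGamal}
C.~T.~Li and A.~El~Gamal, ``Strong functional representation lemma and applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~11, 2018.

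\bibitem{LinialSaks}
N.~Linial and M.~Saks, ``Low diameter graph decompositions,'' \emph{Combinatorica}, vol.~13, no.~4, pp.~441--454, 1993.

\bibitem{MPX}
G.~L.~Miller, R.~Peng, and S.~C.~Xu, ``Parallel graph decompositions using random shifts,'' in \emph{Proc. ACM Symp. Parallelism Algorithms Archit. (SPAA)}, 2013.

\bibitem{Organick}
L.~Organick et al., ``Random access in large-scale DNA data storage,'' \emph{Nature Biotechnol.}, vol.~36, no.~3, pp.~242--248, 2018.

\bibitem{PiZhang}
Y.~Pi and Z.~Zhang, ``Two-insertion/deletion/substitution correcting codes,'' \emph{IEEE Trans. Inf. Theory}, 2025.

\bibitem{Smagloy}
I.~Smagloy, L.~Welter, A.~Wachter-Zeh, and E.~Yaakobi, ``Single-deletion single-substitution correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, no.~12, pp.~7659--7671, 2023.

\bibitem{Song}
W.~Song, N.~Polyanskii, K.~Cai, and X.~He, ``Systematic codes correcting multiple-deletion and multiple-substitution errors,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~10, pp.~6402--6416, 2022.

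\bibitem{SunGe}
Y.~Sun and G.~Ge, ``Binary codes for correcting two edits,'' arXiv preprint, Mar. 2024.

\bibitem{XieChen}
H.~Xie and Z.~Chen, ``Explicit edit codes via multicoloring,'' \emph{arXiv:2611.16835}, 2026.

\bibitem{Yekhanin}
S.~Yekhanin, ``Nonlinear fixed-distance codes via real lifts of moment configurations,'' \emph{arXiv:2610.19960}, 2026.

\end{thebibliography}
\end{document}
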